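# A short proof of the capacity region of the Markov multiple-access channel with delayed state information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basher, Shirazi and Permuter determined the capacity region of a multiple-access channel whose Markov state is known to the receiver and reaches the two encoders with different delays. We give a short, self-contained proof, including the cardinality bound. The main step is a resampling lemma: apart from the two delayed states, everything the encoders know about the past can be replaced by ordinary time sharing. This removes the state-dependent auxiliary variable from both the converse and the code. The same proof covers any number of encoders, including encoders with no state information.

## 1. The theorem

All alphabets are finite, and logarithms are to base 2. The channel is $W(y|x_1,x_2,s)$. The states $S_1,S_2,\dots$ form a stationary irreducible Markov chain, and the delays are $d_1\ge d_2\ge0$. Write $S^k=(S_1,\dots,S_k)$, which is empty if $k\le 0$.

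In a code of length $n$ and rates $R=(R_1,R_2)$, message $M_j$ is uniform on $N_j=\lceil 2^{nR_j}\rceil$ values. The two messages and the state sequence are mutually independent. At time $i$, encoder $j$ sends a function $X_{ji}$ of $(M_j,S^{i-d_j})$. Given the messages and all the states, the outputs are independent, with $Y_i\sim W(\cdot|X_{1i},X_{2i},S_i)$. The decoder sees $(Y^n,S^n)$. The capacity region $\mathcal C$ is the closure of the set of rates for which the average error probability can be made to tend to zero.

For $i>d_1$ put
$$T_i=(A_i,B_i,S_i)=(S_{i-d_1},S_{i-d_2},S_i),$$
and let $T=(A,B,S)$ have the common law of these triples. In [1], $A$ and $B$ are called $\tilde S_1$ and $\tilde S_2$. The letter $J$ ranges over the three nonempty subsets of $\{1,2\}$. We write $R_J=\sum_{j\in J}R_j$ and $X_J=(X_j)_{j\in J}$.

**Theorem 1** (Basher, Shirazi and Permuter [1, Theorem 1]). *The region $\mathcal C$ is the set of $R\in\mathbb R_+^2$ such that*
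$$R_J\le I(X_J;Y\mid X_{J^c},A,B,S,U)\quad\text{for all }J,\tag{1}$$
*for some joint law*
$$P(a,b,s)\,P(u|a)\,P(x_1|a,u)\,P(x_2|a,b,u)\,W(y|x_1,x_2,s)\tag{2}$$
*with $|\mathcal U|\le3$. Allowing larger finite alphabets $\mathcal U$ gives the same set.*

In [1] the inequalities are written as strict, with closure understood. The chain is also assumed there to be aperiodic, which we do not need.

## 2. Earlier proofs and what is new

**Earlier work.** Viswanathan [3] solved the single-user problem. Das and Narayan [4] gave multi-letter formulas for general time-varying multiple-access channels, and single-letter formulas for encoders restricted to a finite window of state information.

The converse in [1] takes $U=(Q,S^{Q-d_1-1})$ for a uniform time $Q$ and verifies four Markov relations. The code splits the messages among $|\mathcal S|+|\mathcal S|^2$ multiplexed codebooks, decodes successively by strong typicality, and time-shares between corner points. A second proof in [1] starts from the directed-information capacity theorem of [6].

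The simplest earlier treatment I know is that of Goldfeld, Permuter and Zaidel [2], who also allow a common message. They replace rate splitting by one codebook per message and decode simultaneously by joint typicality. They keep the state-dependent auxiliary variable, with the bound $|\mathcal U|\le|\mathcal X_1||\mathcal X_2||\mathcal S|^3+2$.

For i.i.d. states with quantized observations, Como and Yüksel [5] avoid an auxiliary variable by viewing each fixed past as a memoryless policy. They note that this argument fails for Markov states, because fixing the past also changes the law of the current state.

**What is new.** Lemma 2 below overcomes that obstacle in the delayed model by resampling the past separately for each entry of the policy. This simplifies all three parts of the proof.

* **Converse.** We condition on the entire state sequence, which makes the inputs independent, and run the stateless Fano argument. No auxiliary variable has to be identified.
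* **Achievability.** Only state-independent time sharing has to be implemented. One application of Jensen's inequality then replaces typical sets, packing estimates and the list of error events.
* **Cardinality.** Only three numbers have to be controlled, because the time-sharing weights do not affect the law of the states. This also closes a small gap in Appendix A of the arXiv version of [1], where the state-dependent $U$ is reweighted without preserving the law of $A$.

The proof also gives more than [1] states. The variable $U$ can be taken binary and independent of the states, and the theorem extends to any number of encoders (Section 4).

**Borrowed ideas.** Codewords whose letters are lookup tables go back to Shannon [8] and are used in [2, 4]. The Jensen argument is due to Yassaee, Aref and Gohari [7]. Drawing all random choices in advance is the device behind Kuhn's theorem [9] and the functional representation lemma [10]. A similar reduction to a few critical delayed states occurs in scheduling [11].

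No coding theorem is assumed. Beyond elementary probability, convexity and entropy inequalities, including Fano's, we use only the ergodic theorem. It states that for an irreducible finite Markov chain, the time average of a function of a fixed-length window converges almost surely to its stationary mean.

## 3. Proof of Theorem 1

### 3.1. The resampling lemma

For a state $s$ and input distributions $\alpha_1,\alpha_2$, define $c(s,\alpha_1,\alpha_2)\in\mathbb R^3$ by
$$c_J(s,\alpha_1,\alpha_2)=I(X_J;Y\mid X_{J^c})\quad\text{under the law }\alpha_1(x_1)\alpha_2(x_2)W(y|x_1,x_2,s).$$

A *policy* $p$ is a table that lists a distribution $p_1(a)$ on $\mathcal X_1$ for each $a$, and a distribution $p_2(a,b)$ on $\mathcal X_2$ for each $(a,b)$. Put
$$g(p)=\mathbb E\,c\bigl(S,p_1(A),p_2(A,B)\bigr),\qquad G=\operatorname{conv}\{g(p):p\text{ a policy}\}.$$
The policies form a compact set and $g$ is continuous, so $G$ is compact. Hence
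$$\mathcal R^*=\{R\in\mathbb R_+^2:\ \text{for some }v\in G,\ R_J\le v_J\text{ for all }J\}$$
is closed. We show that both $\mathcal C$ and the region in Theorem 1 equal $\mathcal R^*$.

**Lemma 2.** *Let $(\alpha_1,\alpha_2)$ be a random pair of input distributions, taking finitely many values and jointly distributed with $T$. Suppose that*

*(i) the law of $\alpha_1$ given $T$ depends only on $A$;*

*(ii) the law of $(\alpha_1,\alpha_2)$ given $T$ depends only on $(A,B)$.*

*Then $\mathbb E\,c(S,\alpha_1,\alpha_2)\in G$.*

*Proof.* Draw a random policy $p$, independently of $T$, in two stages. First draw each $p_1(a)$ from the law of $\alpha_1$ given $A=a$. Then draw each $p_2(a,b)$ from the law of $\alpha_2$ given $A=a$, $B=b$ and $\alpha_1=p_1(a)$. Entries whose index has probability zero are fixed arbitrarily.

By (i), the second stage is well defined, and $(p_1(a),p_2(a,b))$ has the law of $(\alpha_1,\alpha_2)$ given $(A,B)=(a,b)$. By (ii), this is also the law of $(\alpha_1,\alpha_2)$ given $T=(a,b,s)$. Averaging over $T$ gives $\mathbb E\,c(S,\alpha_1,\alpha_2)=\mathbb E\,g(p)\in G$. ∎

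### 3.2. The region in Theorem 1 is $\mathcal R^*$

Take a law (2) with any finite $\mathcal U$. Given $(T,U)$, the inputs are independent with laws $\alpha_1=P(\cdot|A,U)$ and $\alpha_2=P(\cdot|A,B,U)$. So the right sides of (1) form the vector $\mathbb E\,c(S,\alpha_1,\alpha_2)$. The law of $U$ given $T$ depends only on $A$, so Lemma 2 puts this vector in $G$.

Conversely, a convex combination $\sum_u\lambda_u g(p^{(u)})$ is the vector of right sides of (1) when $P(u|a)=\lambda_u$ and policy $p^{(u)}$ is used on $\{U=u\}$. Three terms suffice, by the case $r=3$ of the following standard form of Carathéodory's argument.

**Lemma 3.** *A convex combination of vectors $v_u\in\mathbb R^r$ is dominated coordinatewise by a convex combination of at most $r$ of them.*

*Proof.* Suppose more than $r$ weights are positive. Choose a nonzero $h$, supported on their indices, such that $\sum_u h_u$ and the first $r-1$ coordinates of $\sum_u h_uv_u$ vanish. This is possible because there are only $r$ homogeneous equations. Choose the sign of $h$ so that the last coordinate is nonnegative. Move the weights in direction $h$ until one reaches zero, and repeat. ∎

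### 3.3. Converse: $\mathcal C\subseteq\mathcal R^*$

Take codes of rates $R$ with error probability tending to zero. Given $S^n$, the inputs $X_{1i}$ and $X_{2i}$ are functions of independent messages, so they are independent. Call their conditional laws $\alpha_{1i}$ and $\alpha_{2i}$. By Fano's inequality,
$$
\begin{aligned}
nR_J-o(n)&\le I(M_J;Y^n\mid M_{J^c},S^n)\\
&\le\sum_{i=1}^n\bigl[H(Y_i\mid X_{J^c,i},S^n)-H(Y_i\mid X_{1i},X_{2i},S^n)\bigr]\\
&=\sum_{i=1}^n\mathbb E\,c_J(S_i,\alpha_{1i},\alpha_{2i}).
\end{aligned}\tag{3}
$$
The second line holds because conditioning reduces entropy and the channel is memoryless given the states.

Fix $i>d_1$. Then $\alpha_{1i}$ is a function of $S^{i-d_1}$, so the Markov property at time $i-d_1$ gives (i) for $T_i$. Likewise $(\alpha_{1i},\alpha_{2i},A_i)$ is a function of $S^{i-d_2}$, so the Markov property at time $i-d_2$ gives (ii).

By Lemma 2, the vectors $\mathbb E\,c(S_i,\alpha_{1i},\alpha_{2i})$ with $i>d_1$ lie in $G$, and so does their average $v^{(n)}$. Every summand in (3) lies in $[0,\log|\mathcal Y|]$, so $R_J\le v^{(n)}_J+o(1)$ for all $J$. Compactness of $G$ gives $R\in\mathcal R^*$. Since $\mathcal R^*$ is closed, $\mathcal C\subseteq\mathcal R^*$.

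### 3.4. Achievability: $\mathcal R^*\subseteq\mathcal C$

Let $R\in\mathcal R^*$. Then $R_J\le v_J$ for all $J$, where $v=\mathbb E\,g(p)$ for some random policy $p$ with finitely many values. It suffices to achieve $\theta R$ for each $0<\theta<1$, so take $N_j=\lceil2^{n\theta R_j}\rceil$.

**The code.** The first $d_1$ channel uses carry fixed symbols and are ignored. Below, $d_1<i\le n$. Draw independent copies $p^{(i)}$ of $p$. Given these, draw all the codebook entries
$$x_{1i}(m_1,a)\sim p^{(i)}_1(a),\qquad x_{2i}(m_2,a,b)\sim p^{(i)}_2(a,b)$$
independently. All these draws are independent of the states and messages. The encoders send
$$X_{1i}(m_1)=x_{1i}(m_1,A_i),\qquad X_{2i}(m_2)=x_{2i}(m_2,A_i,B_i).$$
Encoder 2 knows $A_i$ because $d_1\ge d_2$. The decoder outputs $m=(m_1,m_2)$ with probability proportional to the likelihood
$$L(m)=\prod_iW\bigl(Y_i\mid X_{1i}(m_1),X_{2i}(m_2),S_i\bigr).$$

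**The success probability.** We average over the codebook. By symmetry, assume that $(1,1)$ is sent, and write $X_{ji}=X_{ji}(1)$. Given the states and policies, all the letters $X_{ji}(m_j)$ are independent. Their laws are $\alpha_{1i}=p_1^{(i)}(A_i)$ for $j=1$ and $\alpha_{2i}=p_2^{(i)}(A_i,B_i)$ for $j=2$. Define
$$Z_J=\sum_i\log\frac{W(Y_i\mid X_{1i},X_{2i},S_i)}{\sum_{x_J}\bigl(\prod_{j\in J}\alpha_{ji}(x_j)\bigr)\,W(Y_i\mid x_J,X_{J^c,i},S_i)}.\tag{4}$$
The numerators and denominators are almost surely positive.

Let $\mathcal F$ record the states, policies, transmitted letters and outputs. Given $\mathcal F$, the letters with $m_j\ne1$ are still independent with laws $\alpha_{ji}$. So if $m$ differs from $(1,1)$ exactly in the coordinates $J$, then
$$\mathbb E\bigl[L(m)/L(1,1)\mid\mathcal F\bigr]=2^{-Z_J}.$$
There are $D_J=\prod_{j\in J}(N_j-1)\le2^{n\theta R_J}$ such $m$. Jensen's inequality for $x\mapsto 1/x$, conditionally on $\mathcal F$, gives
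$$\Pr(\text{correct})=\mathbb E\,\frac{1}{\sum_mL(m)/L(1,1)}\ \ge\ \mathbb E\,\frac1{1+\sum_JD_J2^{-Z_J}}.\tag{5}$$

**The limit.** The summands of (4) take values in a fixed finite set. Given the states alone, they are independent, and the $i$th has mean $\gamma_J(T_i)$, where
$$\gamma_J(a,b,s)=\mathbb E\,c_J\bigl(s,p_1(a),p_2(a,b)\bigr).$$
By Chebyshev's inequality, $\frac1n\bigl(Z_J-\sum_i\gamma_J(T_i)\bigr)\to0$ in probability. By the ergodic theorem, $\frac1n\sum_i\gamma_J(T_i)\to\mathbb E\,\gamma_J(T)=v_J$. Thus $Z_J/n\to v_J$ in probability.

If $R_J=0$, then $D_J=0$. Otherwise $\theta R_J<v_J$, so $D_J2^{-Z_J}\to0$ in probability. By bounded convergence, the right side of (5) tends to 1.

For each $n$, fix a codebook that does at least as well as the average. Replace the randomized decoder by a maximum-likelihood decoder, which can only lower the average error. This gives deterministic codes achieving $\theta R$, and proves Theorem 1. ∎

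## 4. Further consequences

Nothing in this section is needed for Theorem 1.

**Corollary 4.** *In Theorem 1, $U$ can be taken binary and independent of $(A,B,S)$.*

*Proof.* For independent inputs, $I(X_1;Y)\le I(X_1;Y|X_2)$. The chain rule then gives $v_{12}\le v_1+v_2$ for every $v\in G$. Hence, for $0\le\tau\le1$, the rate pair
$$\ell_\tau(v)=\tau\,(v_1,\ v_{12}-v_1)+(1-\tau)\,(v_{12}-v_2,\ v_2)$$
satisfies the three bounds given by $v$.

Suppose $R$ satisfies these bounds. Put $\rho=\max(R_1,v_{12}-v_2)$, which lies in $[v_{12}-v_2,\,v_1]$. Then $R\le(\rho,v_{12}-\rho)=\ell_\tau(v)$ for some $\tau$.

Fix this $\tau$. Since $\ell_\tau$ is linear, Lemma 3 with $r=2$ gives a convex combination $v'$ of at most two vectors $g(p)$ with $\ell_\tau(v)\le\ell_\tau(v')$. So $R$ satisfies the bounds given by $v'$, and Section 3.2 turns $v'$ into the required law. ∎

A constant $U$ is not enough in general, even for channels without state [12].

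Now consider $K$ encoders with delays $\infty\ge d_1\ge\dots\ge d_K\ge0$. An infinite delay means no state information. Let $T=(A_1,\dots,A_K,S)$ have the stationary law of $T_i=(S_{i-d_1},\dots,S_{i-d_K},S_i)$, where a coordinate with infinite delay is a constant. Here the subscript of $A_k$ indexes the encoder, and $A^k=(A_1,\dots,A_k)$.

**Theorem 5.** *The $K$-encoder capacity region is the set of $R\in\mathbb R_+^K$ such that*
$$R_J\le I(X_J;Y\mid X_{J^c},T,Q)\quad\text{for all nonempty }J\subseteq\{1,\dots,K\},$$
*for some law $P(t)P(q)\prod_kP(x_k|a^k,q)\,W(y|x_1,\dots,x_K,s)$ with $|\mathcal Q|\le2^K-1$.*

*Proof.* A policy now has entries $p_k(a^k)$. The hypothesis of Lemma 2 becomes: for each $k$, the law of $\alpha^k=(\alpha_1,\dots,\alpha_k)$ given $T$ depends only on $A^k$.

Draw $p_1,\dots,p_K$ in turn, taking $p_k(a^k)$ from the law of $\alpha_k$ given $A^k=a^k$ and $\alpha_l=p_l(a^l)$ for $l<k$. By hypothesis, $\alpha^{k-1}$ has the same law given $A^k$ as given $A^{k-1}$. So, by induction, $(p_1(a^1),\dots,p_k(a^k))$ has the law of $\alpha^k$ given $A^k=a^k$. The case $k=K$ gives the conclusion of the lemma.

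Every code satisfies the hypothesis at each time $i$ beyond the largest finite delay. If $d_k=\infty$, the first $k$ input laws are constant. Otherwise these laws and the first $k$ coordinates of $T_i$ are functions of $S^{i-d_k}$, and the Markov property at time $i-d_k$ applies.

Sections 3.2–3.4 now apply with $J$ ranging over the $2^K-1$ nonempty sets and with $r=2^K-1$. The number of initial symbols discarded is the largest finite delay, or zero if there is none. ∎

The case $K=2$, $d_1=\infty$ is Theorem 3 of [1], which has a separate proof there. For $K\ge3$, the auxiliary variable of [1] does not by itself make the inputs conditionally independent, because encoders 2 and 3 also share the states strictly between times $i-d_1$ and $i-d_2$.

**Remark (arbitrary initial law).** If the chain is aperiodic, Theorem 1 holds for every initial distribution, with $T$ still given its stationary law $\mu$. Achievability is unchanged, since the ergodic theorem holds from every starting state. In the converse, let $\mu_i$ be the law of $T_i$. The random policy of Lemma 2 places the $i$th vector in (3) within $\|\mu_i-\mu\|_1\log|\mathcal Y|$ of a point of $G$, in each coordinate. These errors tend to zero, so their sum is $o(n)$.
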